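\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}
\newcommand{\Car}{\mathsf C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Zariski's Moduli Problem in Higher Dimension]{Infinitely Near Points and Zariski's Moduli Problem in Higher Dimension}
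\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The minimal Tjurina number and the generic number of moduli of a plane branch can be read from its reduction of singularities. We prove formulas of this kind for hypersurfaces in $(\mathbb C^n,0)$, $n\geq 3$, that are resolved by blowing-ups of points, when the proximity inequalities hold with a large enough excess. The minimal Tjurina number turns out to be additive: each infinitely near point contributes as much as a general ordinary point of the same multiplicity. For even $n$ the configuration of points is arbitrary. For odd $n$ we assume either that the multiplicities are odd or that the configuration satisfies a combinatorial condition, which holds for all chains and for all configurations of free points. The proof rests on a division theorem for the Tjurina ideal, obtained by reduction to characteristic two.
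\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Zariski \cite{zariski} asked for the dimension of the generic component of the moduli space of plane branches with a given topological type. The question amounts to computing the minimum of the Tjurina number $\tau$. It is also a question on differential values, since the number of those that lie outside the semigroup is $\mu-\tau$, where $\mu$ is the Milnor number.

For one Puiseux pair, the answer and the structure of the differential values are due to Delorme \cite{delorme}, and Cano, Corral and Senovilla-Sanz \cite{CCS} explain this structure by means of dicritical foliations. The quasi-homogeneous topological types are treated in \cite{BGM}, and the analytic classification of all branches is given in \cite{HH}. Genzmer \cite{G1} answered Zariski's question for every branch by studying the foliations that leave it invariant; see \cite{FR} for another proof and \cite{G2} for reducible curves. His formula, as well as the resulting one for the minimal Tjurina number \cite{ABM,GH}, is a sum over the infinitely near points.

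Much less is known in higher dimension. For ordinary multiple points of surfaces, Wahl \cite{wahl} gave a lower bound for $\tau$. In any dimension, the case of an ordinary point of multiplicity $m$ can be settled by applying Stanley's Lefschetz theorem \cite{stanley} to $\sum x_i^m+(\sum x_i)^{m+1}$. These singularities are resolved by one blowing-up, and we know of no published formula for arbitrary sequences of blowing-ups of points. In this paper we obtain such a formula.

Fix $n\geq 3$ and consider a finite cluster of points infinitely near to the origin of $\mathbb C^n$. Its {\em type} $\Theta$ records the order and the proximity relation $Q\to P$ between the points. We denote by $e_P$ the number of points to which $P$ is proximate. Given multiplicities $m=(m_P)$, the {\em resolution class} $\mathcal X(\Theta,m)$ is the set of germs $f\in\mathbb C\{x_1,\ldots,x_n\}$ for which there is a cluster of type $\Theta$ with the following properties:
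\begin{enumerate}
\item[a)] The strict transform of $f=0$ has multiplicity $m_P$ at each point $P$.
\item[b)] After blowing up all the points, the strict transform is nonsingular.
\end{enumerate}
The {\em excesses} of $m$ are the numbers $m_P-\sum_{Q\to P}m_Q$. When they are large, the class is a nonempty irreducible family.

The Tjurina number $\tau(f)$ is the colength of $I_f=(f,\partial_1f,\ldots,\partial_nf)$. For an integer $d\geq 2$ we put
\begin{equation}\label{eq:taun}
\tau_n(d)=\sum_{j=\lceil (n-1)d/2\rceil}^{\lceil (n+1)d/2\rceil}h_j,
\quad\text{where}\quad
\sum_jh_jt^j=(t+t^2+\cdots+t^{d-1})^n.
\end{equation}
This is the minimal Tjurina number of an ordinary point of multiplicity $d$. Our main result reads as follows.

\begin{theorem}\label{th:main}
Let $n\geq 3$ and let $\Theta$ be a type. There is a constant $c=c(n,\Theta)$ such that, if all the excesses of $m$ are at least $c$, every $f\in\mathcal X(\Theta,m)$ satisfies
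\begin{equation}\label{eq:main}
\tau(f)\geq \sum_P\tau_n(m_P).
\end{equation}
Assume moreover that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $n$ is even.
\item[(ii)] All the multiplicities $m_P$ are odd.
\item[(iii)] The type $\Theta$ is flat.
\end{enumerate}
Then \eqref{eq:main} is an equality for the general element of the class, and the generic dimension of the moduli space of $\mathcal X(\Theta,m)$ is
\begin{equation}\label{eq:moduli}
\sum_P\left(\tau_n(m_P)-\binom{m_P+n-1}{n}+n-e_P\right).
\end{equation}
\end{theorem}

Flat types are introduced in Definition \ref{def:flat}. They include all the chains and all the types with $e_P\leq1$ for every $P$. We also show that the vector fields tangent to the general hypersurface vanish, modulo trivial ones, to an explicit high order along the exceptional divisor (Corollary \ref{cor:fields}). This is the counterpart of the lower bound for the multiplicity of foliations on which \cite{G1} is based.

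For a plane curve the tangent vector fields form a free module of rank two, and this fails for isolated singularities when $n\geq3$. We work instead with the Koszul complex of the first jet of $f$ on the resolution space. Duality gives \eqref{eq:main} and reduces the equality to the surjectivity of a single {\em division map}. We prove this surjectivity by induction on the cluster, for the generic hypersurface in characteristic two, and then we lift it to characteristic zero.

The idea of differentiating a quadratic identity with respect to generic coefficients in characteristic two is due to Papadakis and Petrotou \cite{PP}. It has been developed for complete intersections and other graded rings in \cite{AOPP,AKOPP}. Theorem \ref{th:two} is a version for sections of a vector bundle on a possibly nonreduced scheme. It applies to jets of functions, whose components are not independent.

The theorem does not solve Zariski's problem for every hypersurface. We do not treat centers of positive dimension, and the constant $c$ is not effective. For odd $n$, we do not know whether equality holds when both (ii) and (iii) fail; see Remark \ref{rk:odd}.

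\section{Clusters and Large Multiplicities}
We need clusters over fields of any characteristic. We refer to \cite{CGL} for the general theory.

\subsection{Clusters and their Types}
Let $k$ be a field and let $R$ be the local ring of $\mathbb A^n_k$ at the origin $O$. A {\em cluster} is a finite nonempty set of $k$-rational points, equal or infinitely near to $O$, that contains all the points preceding any of its elements. We write $Q\geq P$ if $Q$ is equal or infinitely near to $P$. Let $G_P\simeq\bP^{n-1}$ be the exceptional divisor of the blowing-up of $P$. The {\em successors} of $P$ are the points of the cluster that belong to $G_P$. We say that $Q$ is {\em proximate} to $P$, and we write $Q\to P$, if it belongs to $G_P$ or to a strict transform of $G_P$.

We denote by
$$
\pi:Y\rightarrow\Spec R
$$
the composition of the blowing-ups of all the points. Let $E_P$ and $Z_P$ be the strict and the total transform of $G_P$ in $Y$. We put $E=\bigcup E_P$ and $U=Y\setminus E=\Spec R\setminus\{O\}$.

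Let $(R_P,\mathfrak m_P)$ be the local ring at $P$ and let $Y_P\rightarrow \Spec R_P$ be obtained from $Y$ by base change. It is the blowing-up of the points $Q\geq P$, and $\mathfrak m_P\cO_{Y_P}=\cO(-Z_P)$. If $Q\not\geq P$, the line bundle $\cO(Z_Q)$ is trivial on $Y_P$.

From now on we fix the type $\Theta$ of a complex cluster.

\begin{lemma}\label{lem:S}
The clusters of type $\Theta$, with labelled points, are parametrized by a smooth scheme $S$ of finite type over $\mathbb Z$. Its fibers are nonempty and geometrically irreducible of dimension $\sum_{P\ne O}(n-e_P)$.
\end{lemma}
\begin{proof}
We add the points one at a time, in an order compatible with $\geq$. At each step the exceptional divisor has simple normal crossings. The nonempty intersections of its components are iterated blowing-ups of linear subspaces of the $G_P$, and the earlier proximities determine which intersections are nonempty. The next point $P$ moves in the intersection of $e_P$ given components, with the other components removed. Hence $S$ is a tower of smooth morphisms with nonempty geometrically irreducible fibers of dimensions $n-e_P$.
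\end{proof}

\begin{defn}\label{def:flat}
The type $\Theta$ is {\em flat} if, for each point $P$, either $P$ has at most $n-1$ successors, or $e_Q\leq n-2$ for all its successors $Q$.
\end{defn}

\begin{remark}\label{rk:flat}
A flat type is realized over any algebraically closed field by a cluster in which the successors of each $P$ lie on a hyperplane of $G_P$. This is clear if there are at most $n-1$ of them. Otherwise, each successor has to be chosen in a dense open subset of a linear subspace of dimension $n-e_Q\geq2$, and a general hyperplane meets each of these open sets in infinitely many points.
\end{remark}

\subsection{Large Multiplicities}
Given a list of integers $a=(a_P)$, we put
$$
L_a=\cO_Y\Bigl(-\sum_Pa_PZ_P\Bigr).
$$

\begin{lemma}\label{lem:nef}
If the excesses of $a$ are nonnegative, then $L_a$ is nef over $\Spec R$. If they are positive, it is ample.
\end{lemma}
\begin{proof}
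We can assume that $k$ is algebraically closed. Let $C\subset E$ be an irreducible curve and let $P$ be the last point such that $C\subset Z_P$. The image of $C$ in $G_P$ is a curve of degree $d=-Z_P\cdot C>0$. For $Q>P$, the number $Z_Q\cdot C$ is the multiplicity at $Q$ of the strict transform of this curve. It is at most $d$, and it is zero unless $Q\to P$. For $Q\not\geq P$ we have $Z_Q\cdot C=0$. Since all the $a_Q$ are nonnegative, we get
$$
L_a\cdot C\geq d\Bigl(a_P-\sum_{Q\to P}a_Q\Bigr)\geq 0.
$$
The $Z_P$ generate the Picard group of $Y$, so positive excesses give an interior point of the nef cone. We conclude by Kleiman's criterion.
\end{proof}

We use Fujita's vanishing theorem in the form given by Keeler \cite[Theorem 1.5]{keeler}:
\begin{quote}\em
Let $X$ be projective over a noetherian ring, let $H$ be ample and let $\mathcal F$ be coherent. There is $c$ such that $H^j(X,\mathcal F\otimes H^{c'}\otimes N)=0$ for all $j>0$, all $c'\geq c$ and all nef line bundles $N$.
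\end{quote}
We say that a property holds for {\em large} $a$ if it holds whenever all the excesses of $a$ are greater than some constant. Taking for $H$ the line bundle whose excesses are all equal to one, we obtain, for each coherent sheaf $\mathcal F$ on $Y$, that
\begin{equation}\label{eq:fujita}
H^j(Y,\mathcal F\otimes L_a)=0\quad\text{for $j>0$ and large $a$.}
\end{equation}
The same holds on $Y_P$. By Castelnuovo--Mumford regularity, $L_a$ is very ample for large $a$. Note that if $m$ is large and $a$ is at bounded distance from $rm$, for a fixed $r>0$, then $a$ is large.

\begin{remark}\label{rk:uniform}
Suppose that $\mathcal F$ is a vector bundle defined on the universal blowing-up of $\mathbb A^n_S$. Then the constant in \eqref{eq:fujita} can be taken to be the same for all the clusters of type $\Theta$, over all fields. Indeed, we apply the quoted theorem over a finite affine covering of $S$, and the vanishing of all the higher direct images of an $S$-flat sheaf passes to the fibers.
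\end{remark}

We assume that $m$ is large in the rest of the paper, and we put $L=L_m$. The constant will be increased finitely many times.

\section{The Division Map}
Let $V$ be the bundle of first order principal parts of $L$, and put $\cA=V\otimes L^{-1}$. We have exact sequences
\begin{equation}\label{eq:atiyah}
0\rightarrow\Omega^i_Y\rightarrow\Lambda^i\cA\rightarrow\Omega^{i-1}_Y\rightarrow0,
\end{equation}
whose extension class for $i=1$ is $c_1(L)$, up to sign. In particular $V$ has rank $n+1$ and $\det V=\omega_Y\otimes L^{n+1}$. Although $\cA$ depends on $m$, its exterior powers are extensions of fixed bundles, so \eqref{eq:fujita} applies to them.

A function $f\in H^0(Y,L)\subset R$ has a first jet $jf\in H^0(Y,V)$. If $g$ is the expression of $f$ in a local frame of $L$, then $jf=(g,dg)$. We put
$$
b_P=\lfloor (n+1)m_P/2\rfloor,\quad b'_P=\lceil (n+1)m_P/2\rceil,\quad \cT=\omega_Y\otimes L_b.
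$$

\begin{defn}
The {\em division map} of $f$ is the contraction with $jf$:
$$
\Phi_f:H^0(Y,V^\vee\otimes\cT)\rightarrow H^0(Y,\cT).
$$
\end{defn}

Restricting to $U$, we see that $H^0(Y,\cT)\subset\Omega^n_R$ and that the image of $\Phi_f$ is contained in $I_f\Omega^n_R$.

In the rest of this section we take $k=\mathbb C$ and we assume that $jf$ vanishes nowhere. Exterior product with $jf$ gives an exact complex $\cK^\bullet$, where
$$
\cK^i=\Lambda^iV\otimes L_{-b}=\Lambda^i\cA\otimes L_{im-b},\quad 0\leq i\leq n+1.
$$
The complex $H^0(U,\cK^\bullet)$ is the Koszul complex of $f,\partial_1f,\ldots,\partial_nf$ over $R$. We consider its quotient
$$
M^\bullet=H^0(U,\cK^\bullet)/H^0(Y,\cK^\bullet).
$$
The terms of $M^\bullet$ have finite length. Since $\cK^{n+1}=\omega_Y\otimes L_{b'}$, we have
\begin{equation}\label{eq:top}
H^{n+1}(M^\bullet)=\Omega_R^n\big/\bigl(I_f\Omega^n_R+H^0(Y,\omega_Y\otimes L_{b'})\bigr).
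\end{equation}

\begin{lemma}\label{lem:duality}
We have $H^i(M^\bullet)=0$ for $i<n$, and $H^n(M^\bullet)$ is dual to $\coker\Phi_f$. Moreover, $M^i=0$ for $2i\leq n+1$.
\end{lemma}
\begin{proof}
For a vector bundle $\mathcal F$ on $Y$, the local cohomology module $H^j_E(\mathcal F)$ is the Matlis dual of $H^{n-j}(Y,\mathcal F^\vee\otimes\omega_Y)$; see \cite[p.~188]{lipman}. The bundles $\cK^i$ are trivial on $U$, so $H^j(U,\cK^i)=0$ for $1\leq j\leq n-2$. We claim that
\begin{equation}\label{eq:rows}
H^1_E(\cK^i)=M^i,\qquad H^j_E(\cK^i)=0\ \text{ for } j\ne1,n.
\end{equation}
If $2i<n+1$, the list $b-im$ is large. By duality and \eqref{eq:fujita} we have $H^j_E(\cK^i)=0$ for all $j<n$, and hence $M^i=0$. If $2i\geq n+1$, we have $H^j(Y,\cK^i)=0$ for $j>0$. This follows from \eqref{eq:fujita} when $2i>n+1$, and from Lemma \ref{lem:middle} when $2i=n+1$; in the last case that lemma also gives $M^i=0$. The exact sequence of local cohomology now yields \eqref{eq:rows}.

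Since $\cK^\bullet$ is exact, the spectral sequence with first page $H^j_E(\cK^i)$ converges to zero. It has only two rows, so
$$
H^i(M^\bullet)\simeq H^{i-n}\bigl(H^n_E(\cK^\bullet)\bigr).
$$
This is zero for $i<n$. For $i=n$ it is the kernel of $H^n_E(\cK^0)\rightarrow H^n_E(\cK^1)$, and this map is the dual of $\Phi_f$.
\end{proof}

\begin{lemma}\label{lem:euler}
We have $\sum_i(-1)^{n+1-i}\dim M^i=\sum_P\tau_n(m_P)$.
\end{lemma}
\begin{proof}
Let $w_i(r)$ be the dimension of the space of polynomial $i$-forms of degree at most $r$, where both $x_l$ and $dx_l$ have degree one. We claim that
$$
\dim M^i=\sum_P\bigl(w_i(im_P-b_P-1)+w_{i-1}(im_P-b_P)\bigr).
$$
Both sides vanish if $2i\leq n+1$. Otherwise $im-b$ is large, and the claim follows from \eqref{eq:atiyah}, \eqref{eq:fujita}, Lemma \ref{lem:one}(1) and Corollary \ref{cor:additive}.

Fix $P$ and let $h_j$ be as in \eqref{eq:taun}, with $d=m_P$. The identity
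$$
\sum_jh_jt^j=\frac{(t-t^d)^n}{(1-t)^n}=\sum_{l=0}^n(-1)^{n-l}t^{(n-l)d}\binom nl\frac{t^l}{(1-t)^n}
$$
says that $\sum_l(-1)^{n-l}w_l(r-(n-l)d)=\sum_{j\leq r}h_j$. Since $id-b_P=b'_P-(n+1-i)d$, the contribution of $P$ to the alternating sum is
$$
\sum_{j\leq b'_P}h_j-\sum_{j\leq b'_P-d-1}h_j=\tau_n(d).
$$
\end{proof}

\begin{proposition}\label{prop:reduction}
We have $\tau(f)\geq\sum_P\tau_n(m_P)$. Equality holds if $\Phi_f$ is surjective.
\end{proposition}
\begin{proof}
By the two lemmas,
$$
\dim H^{n+1}(M^\bullet)=\sum_P\tau_n(m_P)+\dim\coker\Phi_f.
$$
By \eqref{eq:top}, the left hand side is at most $\tau(f)$. If $\Phi_f$ is surjective, then
$H^0(Y,\omega_Y\otimes L_{b'})\subset H^0(Y,\cT)\subset I_f\Omega^n_R$,
and the left hand side is equal to $\tau(f)$.
\end{proof}

\section{Division in Characteristic Two}\label{sec:two}
This section is independent of the previous ones. Let $k$ be an algebraically closed field of characteristic two. Let $Z$ be a projective Gorenstein scheme over $k$ of pure dimension $n-1$, not necessarily reduced. We denote by $\mathcal F^{[2]}$ and $\alpha^{[2]}$ the pull-backs of a vector bundle and of a cohomology class by the absolute Frobenius morphism.

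For any line bundle $\cM$, duality for the Frobenius morphism gives an additive map of sheaves
$$
\Car:\omega_Z\otimes\cM^2\rightarrow\omega_Z\otimes\cM
$$
such that $\Car(g^2\psi)=g\,\Car(\psi)$ and
\begin{equation}\label{eq:trace}
\tr(\psi\cdot\lambda^{[2]})=\tr(\Car(\psi)\cdot\lambda)^2
\end{equation}
for $\psi\in H^0(Z,\omega_Z\otimes\cM^2)$ and $\lambda\in H^{n-1}(Z,\cM^{-1})$. Here $\tr$ is the trace of Serre duality. On the smooth locus of $Z$, the map $\Car$ is the Cartier operator.

Let $V$ be a vector bundle of rank $n+1$ on $Z$, with sections $F_1,\ldots,F_N$. We consider independent variables $c_1,\ldots,c_N$ and the {\em generic section}
$$
F=\sum_ac_aF_a\in H^0(Z_K,V),\quad K=k(c_1,\ldots,c_N).
$$
We assume that $F$ vanishes nowhere on $Z_K$. A {\em determinant} is a $k$-linear combination of sections $F_{a_0}\wedge\cdots\wedge F_{a_n}$ of $\det V$.

\begin{theorem}\label{th:two}
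Let $\cT$ be a line bundle on $Z$ such that
\begin{equation}\label{eq:pure}
H^j(Z,\Lambda^{j+1}V^\vee\otimes\cT)=0,\quad 1\leq j\leq n-2.
\end{equation}
Take $s\in H^0(Z,\cT^2\otimes\omega_Z^{-1}\otimes\det V^{-1})$ and a determinant $\delta$. Then the section $\Car(s\delta)$ of $\cT$ belongs to the image of
$$
F:H^0(Z_K,V^\vee\otimes\cT)\rightarrow H^0(Z_K,\cT).
$$
\end{theorem}

Put $\cQ=V/\cO F$, a vector bundle on $Z_K$. The exact sequence
\begin{equation}\label{eq:koszul}
0\rightarrow\cQ\rightarrow\Lambda^2V\rightarrow\cdots\rightarrow\Lambda^nV\rightarrow\det V\rightarrow0
\end{equation}
defines a class $e\in H^{n-1}(Z_K,\cQ\otimes\det V^{-1})$. The key point is the following property of this class.

\begin{lemma}\label{lem:key}
Let $\cN$ be a line bundle on $Z$ and let $\xi:\cQ\rightarrow\cN$ be a morphism on $Z_K$. For any determinant $\delta$ we have
$$
\delta\cdot\xi(e)^{[2]}=0\quad\text{in } H^{n-1}(Z_K,\cN^2\otimes\det V^{-1}).
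$$
\end{lemma}
\begin{proof}
We can assume that $\delta=F_{a_0}\wedge\cdots\wedge F_{a_n}$. We shall find a class that is killed by $\xi^{[2]}$ and has $\delta e^{[2]}$ as one of its derivatives.

Let $q:\bP\rightarrow Z$ be the bundle of lines in $V$, with tautological sequence
$$
0\rightarrow\cO(-1)\rightarrow V\rightarrow\cU\rightarrow0.
$$
We omit $q^*$ from the notation. A local frame of $V$ gives homogeneous coordinates $v_0,\ldots,v_n$ on the fibers. For a vector bundle $\mathcal F$ on $Z$ and $r<0$, the sheaf $\mathcal F(r)$ has no cohomology in degrees less than $n$, and $H^n(\bP,\mathcal F(r))=H^0(Z,R^nq_*\mathcal F(r))$. If $-n\leq r<0$, it has no cohomology at all.

The tautological Koszul complex defines a class
$$
\theta\in H^n(\bP,\cO(-n-1)\otimes\det V^{-1}),
$$
which is given, locally on $Z$, by the \v Cech cocycle $1/(v_0\cdots v_n)$. By the above vanishing, it is the image of unique classes
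$$
\tilde e\in H^{n-1}(\bP,\cU(-n)\otimes\det V^{-1}),\quad
\tilde\varepsilon\in H^{n-1}(\bP,\cU^{[2]}(1-n)\otimes\det V^{-1})
$$
under the connecting maps of the tautological sequence and of its Frobenius pull-back
\begin{equation}\label{eq:frobtaut}
0\rightarrow\cO(-2)\rightarrow V^{[2]}\rightarrow\cU^{[2]}\rightarrow0.
\end{equation}
The section $F$ gives a morphism $\gamma:Z_K\rightarrow\bP$ and a trivialization of $\gamma^*\cO(-1)$. We have $\gamma^*\cU=\cQ$ and $\gamma^*\tilde e=e$. Put $\varepsilon=\gamma^*\tilde\varepsilon$.

\vspace{5pt}
$\bullet$ {\em Claim 1: We have $\xi^{[2]}(\varepsilon)=0$.}
\vspace{5pt}

The resolution $0\rightarrow V(-n)\rightarrow\Sym^2V(1-n)\rightarrow\Sym^2\cU(1-n)\rightarrow0$ shows that $\Sym^2\cU(1-n)\otimes\det V^{-1}$ has no cohomology. Hence $\tilde\varepsilon$ is killed by the squaring map $\cU^{[2]}\rightarrow\Sym^2\cU$, and $\varepsilon$ is killed by $\cQ^{[2]}\rightarrow\Sym^2\cQ$. The morphism $\xi^{[2]}$ is the composition of this last map with $\Sym^2\xi$. This proves Claim 1.

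\vspace{5pt}
The derivations $D_a=\partial/\partial c_a$ act on the sheaves that come from $Z$. They also act on any Frobenius pull-back, by $D_a(g\,u^{[2]})=D_a(g)\,u^{[2]}$. The two actions agree on $\cN^{[2]}=\cN^2$, and $D_a$ commutes with $\xi^{[2]}$.

\vspace{5pt}
$\bullet$ {\em Claim 2: We have $D_{a_0}\cdots D_{a_n}\varepsilon=\delta\, e^{[2]}$.}
\vspace{5pt}

Let $F_{ai}$ be the local components of $F_a$. The operators $\nabla_a=\sum_iF_{ai}\,\partial/\partial v_i$ are globally defined $\cO_Z$-linear maps $\cO(r)\rightarrow\cO(r-1)$. They commute with the multiplication by $v_i^2$, so they act on the twists of the sequence \eqref{eq:frobtaut}. The chain rule gives $D_a\circ\gamma^*=\gamma^*\circ\nabla_a$. Thus it is enough to show that
$$
\nabla_{a_0}\cdots\nabla_{a_n}\tilde\varepsilon=\delta\,\tilde e^{[2]}
\quad\text{in } H^{n-1}(\bP,\cU^{[2]}(-2n)\otimes\det V^{-1}).
$$
The connecting map of \eqref{eq:frobtaut} is injective on this group. So we have to prove that $\nabla_{a_0}\cdots\nabla_{a_n}\theta=\delta\,\theta^{[2]}$, and this is a local question on $Z$. In characteristic two we have $(\partial/\partial v_i)^2=0$, and the permanent of a matrix is its determinant. Therefore
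$$
\nabla_{a_0}\cdots\nabla_{a_n}\frac1{v_0\cdots v_n}
=\delta\,\frac{\partial^{n+1}}{\partial v_0\cdots\partial v_n}\,\frac1{v_0\cdots v_n}
=\frac{\delta}{v_0^2\cdots v_n^2}.
$$
This proves Claim 2. The lemma follows by applying $D_{a_0}\cdots D_{a_n}$ to the equality in Claim 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
Put $\varphi=\Car(s\delta)$ and $\cM=\cT\otimes\omega_Z^{-1}$. We tensor \eqref{eq:koszul} with $\det V^{-1}\otimes\cT$ and we break it into short exact sequences. The product with $e$ is the composition of their $n-1$ connecting maps. The kernel of the first one is the image of $F$, and the other ones are injective by \eqref{eq:pure}. Hence it is enough to prove that $\varphi\cdot e=0$.

By Serre duality, this means that $\tr(\varphi\cdot\xi(e))=0$ for every morphism $\xi:\cQ\rightarrow\det V\otimes\cM^{-1}$. Put $\lambda=\xi(e)\in H^{n-1}(Z,\cM^{-1})\otimes_kK$. Formula \eqref{eq:trace} remains valid for such a class, since both sides are additive in $\lambda$ and are multiplied by $u^2$ when $\lambda$ is multiplied by $u\in K$. By Lemma \ref{lem:key} we obtain
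$$
\tr(\varphi\cdot\lambda)^2=\tr(s\delta\cdot\lambda^{[2]})=0.
$$
\end{proof}

\section{Surjectivity of the Division Map}
We return to the notation of Sections 2 and 3, and we assume that one of the conditions (i), (ii), (iii) of Theorem \ref{th:main} holds. Let $k$ be the algebraic closure of $\mathbb F_2$. We fix a cluster of type $\Theta$ over $k$, chosen as in Remark \ref{rk:flat} if $\Theta$ is flat.

Take a basis $f_1,\ldots,f_N$ of a finite dimensional subspace $W\subset H^0(Y,L)$, and put $f=\sum c_af_a$, over $K=k(c_1,\ldots,c_N)$. We ask that $W$ embeds $E$ in a projective space and that it contains the finitely many sections required in Lemma \ref{lem:generate}.

We fix a point $P$ of the cluster and we are going to apply Theorem \ref{th:two} to $Z=Z_P$. Let $\rho:Y_P\rightarrow Y'$ be the morphism to the blowing-up $Y'$ of $\Spec R_P$ at $P$, so that $Z=\rho^*G_P$. We put
$$
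E_{>P}=\bigcup_{Q>P}E_Q,\quad Z^\circ=Z\setminus E_{>P}.
$$
Note that $Z^\circ$ is the complement in $G_P$ of the successors of $P$.

\subsection{An Auxiliary Bundle}
Choose $t\in\mathfrak m_P\setminus\mathfrak m_P^2$ and let $T\subset Y'$ be the strict transform of $t=0$. In cases (i) and (ii) we put $\Delta=0$. In the remaining case we choose $t$ in such a way that $T$ contains all the successors of $P$, and we put $\Delta=(\rho^*T)_{\rm red}$.

Let $V'$ be the push-out of $V$ along $\Omega^1\otimes L\rightarrow\Omega^1(\log\Delta)\otimes L$. It is a vector bundle on $Y_P$ that contains $V$, and $\det V'=\det V(\Delta)$. The divisor $(\Delta+Z)_{\rm red}$ has simple normal crossings. By Bertini's theorem, the zero divisor of the section $f$ of $L$ is transverse to all its strata contained in $Z$. Hence $jf$ vanishes nowhere on $Z_K$ as a section of $V'$.

\begin{lemma}\label{lem:pure}
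We have $H^j(Z,\Lambda^{j+1}V'^\vee\otimes\cT)=0$ for $1\leq j\leq n-2$.
\end{lemma}
\begin{proof}
This bundle is an extension of fixed bundles twisted by $L_{b-(j+1)m}$. If $2(j+1)<n+1$, we apply \eqref{eq:fujita}. If $2(j+1)>n+1$, we apply Serre duality on $Z$ and then \eqref{eq:fujita}, noting that $j<n-1$. This ends the proof for even $n$.

It remains to consider $n=2p-1$ and $j=p-1$. The bundle is then $\mathcal F=\Lambda^p(V'\otimes L^{-1})(-\Delta)$, and the projection formula gives
$$
H^j(Z,\mathcal F)=H^j(G_P,R\rho_*\mathcal F|_{G_P}).
$$
Line bundles on $G_P\simeq\bP^{n-1}$ have no cohomology in degree $j$. So it is enough to show that $R\rho_*\mathcal F$ is a vector bundle whose restriction to $G_P$ is filtered by line bundles.

In case (ii), we apply Lemma \ref{lem:middle} at each successor of $P$. It gives $R\rho_*\mathcal F=\Lambda^p\cA'$, where $\cA'$ is defined as $\cA$, but for the line bundle $\cO_{Y'}(-m_PG_P)$. The restriction $\cA'|_{G_P}$ contains the conormal bundle $\cO(1)$. The quotient is the extension of $\cO$ by $\Omega^1_{G_P}$ whose class is $m_P$ times the hyperplane class. Since $m_P$ is odd, this is the Euler extension $\cO(-1)^n$.

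In the remaining case, $\mathcal F$ is an extension of the bundles $\Omega^i(\log\Delta)(-\Delta)$, for $i=p-1,p$. Every center of $\rho$ lies over $T$, so Lemma \ref{lem:one}(3) gives
$$
R\rho_*\Omega^i(\log\Delta)(-\Delta)=\Omega^i_{Y'}(\log T)(-T).
$$
Finally, $\Omega^1_{Y'}(\log T)|_{G_P}$ is an extension of $\Omega^1_{G_P}(\log (T\cap G_P))=\cO(-1)^{n-1}$ by $\cO(1)$.
\end{proof}

Let us now choose the section $s$. We say that a point $Q$ is {\em odd} if $(n+1)m_Q$ is odd. Since $\omega_Z=\omega_Y(Z)|_Z$, we have
$$
\cT^2\otimes\omega_Z^{-1}\otimes\det V^{-1}\simeq\cO_Z\Bigl(-Z+\sum_{Q\geq P,\ Q\text{ odd}}Z_Q\Bigr).
$$
Let $s$ be the section given by the function $1$ if $P$ is odd, and by the function $t$ otherwise. If $\Delta\ne0$ there are no odd points, and the divisor of $t$ is $Z+\rho^*T\geq Z+\Delta$. Thus $s$ always comes from a section of $\cT^2\otimes\omega_Z^{-1}\otimes\det V'^{-1}$. Its divisor of zeros on $Z^\circ$ is either empty or a reduced hyperplane.

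For $g_0,\ldots,g_n\in H^0(Y,L)$ we put
$$
[g_0,\ldots,g_n]=\Car(s\cdot jg_0\wedge\cdots\wedge jg_n)\in H^0(Z,\cT).
$$
We apply Theorem \ref{th:two} to $V'|_Z$, and we compose with $V'^\vee\rightarrow V^\vee$. This gives the following result.

\begin{corollary}\label{cor:brackets}
If $g_0,\ldots,g_n\in W$, then $[g_0,\ldots,g_n]$ belongs to the image of $jf:H^0(Z_K,V^\vee\otimes\cT)\rightarrow H^0(Z_K,\cT)$.
\end{corollary}

\subsection{The Span of the Determinants}
\begin{lemma}\label{lem:generate}
There is an effective divisor $D$, supported on $E_{>P}$ and independent of $m$, with the following property. If $m$ is large and $W$ is big enough, the restriction to $Z$ of any section of $\cT(-D)$ on $Y_P$ is a linear combination of sections $[g_0,\ldots,g_n]$ with $g_i\in W$.
\end{lemma}
\begin{proof}
Write $m=m'+2m''$, where $m'$ belongs to a fixed finite set of representatives modulo two. We choose these representatives in such a way that $H^0(Y,L_{m'})$ generates the jets of order $n$ at each point of $E$. The section $s$ depends only on the parities, so we can form brackets of sections of $L_{m'}$. They are sections of a fixed line bundle $\cT'$, and $\cT=\cT'\otimes L_{m''}^{n+1}$.

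Let us see that these brackets generate $\cT'$ at any closed point $y\in Z^\circ$. Take coordinates $x_1,\ldots,x_n$ at $y$ such that $Z=(x_1=0)$ and $s$ is either a unit or a unit times $x_2$. Put $\psi=x_2\cdots x_n$ in the first case and $\psi=x_3\cdots x_n$ in the second one. Choose sections $g_0,\ldots,g_n$ whose jets of order $n$, in a local frame, are
$$
1,\ x_1\psi,\ x_2,\ \ldots,\ x_n.
$$
On $Z$, the determinant $jg_0\wedge\cdots\wedge jg_n$ is congruent to $\psi$ modulo $(x_2,\ldots,x_n)^n$, and hence modulo $(x_2^2,\ldots,x_n^2)$. Its product with $s$ is then congruent to a nonzero constant times $x_2\cdots x_n$. The Cartier operator sends this product to a section that does not vanish at $y$.

Let $\mathcal J\subset\cT'|_Z$ be the subsheaf generated by these brackets. The quotient is supported on $E_{>P}$, so $\mathcal J$ contains the image of $\cT'(-D)$ for some $D$ as in the statement. We take the same $D$ for all the representatives $m'$.

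We apply \eqref{eq:fujita} to the kernel of the surjection onto $\mathcal J$ given by finitely many brackets. It follows that $H^0(Z,\mathcal J\otimes L_{m''}^{n+1})$ is spanned by their products with $H^0(Z,L_{m''}^{n+1})$. This last space is spanned by the products $u_0\cdots u_n$, with $u_i\in H^0(Y,L_{m''})$. Indeed, the multiplication maps on $Z$ are surjective by Fujita's theorem applied to the ideal of the diagonal of $Z\times Z$, and the sections extend from $Z$ to $Y$ by \eqref{eq:fujita}. Finally we have $j(u^2g)=u^2\,jg$, and hence
$$
u_0\cdots u_n\,[g_0,\ldots,g_n]=[u_0^2g_0,\ldots,u_n^2g_n].
$$
Finitely many sections $u_i^2g_i$ are enough, and we include them in $W$.
\end{proof}

\subsection{Induction on the Cluster}
\begin{proposition}\label{prop:two}
After extending the ground field to $K$, the map
$$
jf:H^0(Y_P,V^\vee\otimes\cT)\rightarrow H^0(Y_P,\cT)
$$
is surjective for every $P$. In particular $\Phi_f$ is surjective.
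\end{proposition}
\begin{proof}
We can assume that the result holds for the successors of $P$. Since $b-m$ is large, the sections of $V^\vee\otimes\cT$ on $D$ and on $Z$ extend to $Y_P$, by \eqref{eq:fujita}. Applying \eqref{eq:fujita} to the kernel of the surjection $\cO^n\rightarrow\cO(-Z)$ given by generators of $\mathfrak m_P$, we also get
\begin{equation}\label{eq:nakayama}
H^0(Y_P,\cT(-Z))=\mathfrak m_PH^0(Y_P,\cT).
\end{equation}

Take $\varphi\in H^0(Y_P,\cT)$. The divisor $D$ is a disjoint union of subschemes of the $Y_Q$, where $Q$ runs over the successors of $P$. By induction, $\varphi|_D$ is the image of a section of $V^\vee\otimes\cT$ on $D$. Extending this section and subtracting its image, we can assume that $\varphi$ is a section of $\cT(-D)$.

By Lemma \ref{lem:generate} and Corollary \ref{cor:brackets}, now $\varphi|_Z$ is the image of a section of $V^\vee\otimes\cT$ on $Z$. Extending and subtracting again, we can assume that $\varphi$ is a section of $\cT(-Z)$. We conclude by \eqref{eq:nakayama} and Nakayama's lemma.
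\end{proof}

\subsection{Return to the Complex Numbers}
By Remark \ref{rk:uniform}, the spaces
$$
H^0(2Z_O,L),\quad H^0(Z_O,V^\vee\otimes\cT),\quad H^0(Z_O,\cT)
$$
are the fibers of vector bundles on $S$, and their elements extend to $Y$. Let $\mathbf B$ be the total space of the first bundle. It is smooth over $\mathbb Z$, and $\mathbf B_{\mathbb C}$ is irreducible. A cluster together with a function $f\in H^0(Y,L)$ gives a point of $\mathbf B$.

\begin{proposition}\label{prop:zero}
There is a dense Zariski open subset of $\mathbf B_{\mathbb C}$ such that $\Phi_f$ is surjective for all the functions $f$ that give a point of it.
\end{proposition}
\begin{proof}
The restriction of $jf$ to $Z_O$ depends only on the restriction of $f$ to $2Z_O$. Let $\mathbf B^\circ\subset\mathbf B$ be the open set where
$$
jf:H^0(Z_O,V^\vee\otimes\cT)\rightarrow H^0(Z_O,\cT)
$$
is surjective. By Proposition \ref{prop:two} it contains a point of characteristic two. Since $\mathbf B$ is flat over $\mathbb Z$, it also meets the fiber of characteristic zero, and so $\mathbf B^\circ_{\mathbb C}$ is dense. Equation \eqref{eq:nakayama} holds for $P=O$ and for every cluster, by Remark \ref{rk:uniform}. Hence Nakayama's lemma shows that $\Phi_f$ is surjective at the points of $\mathbf B^\circ$.
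\end{proof}

\begin{remark}\label{rk:odd}
Conditions (ii) and (iii) are needed only for the case $2(j+1)=n+1$ of Lemma \ref{lem:pure}. For odd $n$, a point of even multiplicity produces a cohomology class of $\Lambda^{(n+1)/2}\cA$ in characteristic two that does not exist over $\mathbb C$. The logarithmic poles along $\Delta$ remove these classes when the type is flat.
\end{remark}

\section{Moduli and Tangent Vector Fields}
\begin{proof}[Proof of Theorem \ref{th:main}]
An element $f$ of $\mathcal X(\Theta,m)$ has an isolated singularity. We can replace it by a Taylor polynomial of high degree without changing its cluster, its Tjurina number or the corresponding point of $\mathbf B_{\mathbb C}$. Then $f\in H^0(Y,L)$, and $jf$ vanishes nowhere because the strict transform is nonsingular. Conversely, for any complex cluster of type $\Theta$, the general element of $H^0(Y,L)$ belongs to the class, by Bertini's theorem. The statements on $\tau$ follow from Propositions \ref{prop:reduction} and \ref{prop:zero}.

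The generic dimension of the moduli space is the codimension of the general contact orbit in the class, computed in a space of jets of high order. By Corollary \ref{cor:additive}, the ideal $H^0(Y,L)$ has colength $\sum_P\binom{m_P+n-1}{n}$ for every cluster. Hence the pairs formed by a cluster and a jet of an element of this ideal form a vector bundle on $S_{\mathbb C}$. A germ in the class determines its cluster, as the set of its infinitely near singular points. By Lemma \ref{lem:S}, the class is then irreducible of codimension
$$
\sum_P\binom{m_P+n-1}{n}-\sum_{P\ne O}(n-e_P).
$$
The tangent space to the orbit of $f$ is $(f)+\mathfrak m_O(\partial_1f,\ldots,\partial_nf)$. The $\partial_if$ are linearly independent modulo this ideal, since no nonsingular vector field is tangent to a hypersurface at an isolated singular point. So the orbit has codimension $\tau(f)+n$. Subtracting, and noting that $e_O=0$, we obtain \eqref{eq:moduli}.
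\end{proof}

A vector field tangent to $f=0$ is {\em trivial} if it belongs to the module generated by the fields $f\partial_i$ and $(\partial_if)\partial_j-(\partial_jf)\partial_i$.

\begin{corollary}\label{cor:fields}
Assume that $m$ is large and that one of the conditions {\rm (i), (ii), (iii)} holds. The general $f\in\mathcal X(\Theta,m)$ has the following properties:
\begin{enumerate}
\item The ideal $I_f$ contains every function whose pull-back vanishes along the divisor $\sum_P(b_P-n+1)Z_P$.
\item Every vector field tangent to $f=0$ is the sum of a trivial one and of one whose lifting to $Y$ is holomorphic and vanishes along the divisor
$$
\sum_P\left\lceil\frac{(n-1)(m_P-2)}2\right\rceil Z_P.
$$
\end{enumerate}
\end{corollary}
\begin{proof}
By finite determinacy and flatness we can work with a polynomial $f$ and over $R$. The form $dx_1\wedge\cdots\wedge dx_n$ identifies $\omega_Y$ with $\cO((n-1)\sum_PZ_P)$. Statement (1) is then the inclusion $H^0(Y,\cT)\subset I_f\Omega_R^n$.

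A relation $\xi(f)=uf$ is a cocycle in $H^0(U,\cK^n)$, and the coboundaries give trivial vector fields. By Lemma \ref{lem:duality} we have $H^n(M^\bullet)=0$. So, up to a coboundary, the cocycle is a section of $\cK^n=V^\vee\otimes\omega_Y\otimes L_{b'}$ on $Y$. Its vector field is a section of $T_Y\otimes\omega_Y\otimes L_{b'-m}$, and this is statement (2).
\end{proof}

\begin{example}
For surfaces in $\mathbb C^3$ we have $\tau_3(d)=(d^2-1)(2d-3)/3$, which is the number found by Wahl \cite{wahl}. Under the hypotheses of Theorem \ref{th:main}, the generic dimension of the moduli space is
$$
\sum_P\left(\frac{(m_P+1)(m_P^2-4m_P+2)}2+3-e_P\right).
$$
\end{example}

\begin{example}
For threefolds in $\mathbb C^4$ there is no condition on the type. If $m$ is large and all the multiplicities are even, the minimal Tjurina number is
$$
\sum_P\left((m_P-1)^4-2\binom{3m_P/2-1}{4}+8\binom{m_P/2}{4}\right).
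$$
As in every dimension, it does not depend on the proximity relations. They enter the dimension of the moduli space only through the numbers $e_P$.
\end{example}

\appendix
\section{Differential Forms and Blowing-ups}
We collect here the computations of direct images that we have used. The ground field is arbitrary. The numbers $w_i(r)$ are those of the proof of Lemma \ref{lem:euler}.

\begin{lemma}\label{lem:one}
Let $\sigma:X'\rightarrow X$ be the blowing-up of a rational point $y$ of a smooth variety of dimension $n$, with exceptional divisor $G$.
\begin{enumerate}
\item For $r\geq1$, the sheaf $\Omega^i_{X'}(-rG)$ has no higher direct images. The colengths $q_i(r)$ of $\sigma_*\Omega^i_{X'}(-rG)$ in $\Omega^i_X$ satisfy
$$
q_i(r)+q_{i-1}(r)=w_i(r-1)+w_{i-1}(r).
$$
\item We have $\sigma_*\Omega^i_{X'}=\Omega^i_X$. For $j>0$, the sheaf $R^j\sigma_*\Omega^i_{X'}$ vanishes unless $j=i\leq n-1$. In that case it has length one and it is generated by $c_1(G)^i$.
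\item Let $\Delta$ be a simple normal crossings divisor through $y$ and put $\Delta'=(\sigma^*\Delta)_{\rm red}$. Then
$R\sigma_*\Omega^i_{X'}(\log\Delta')(-\Delta')=\Omega^i_X(\log\Delta)(-\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statements are \'etale local, so we can take $X=\mathbb A^n$. Then $X'$ is the total space of $\cO_G(-1)$, and $\Omega^i_{X'}$ is an extension of the pull-back of $\Omega_G^{i-1}(1)$ by the pull-back of $\Omega^i_G$. We grade the cohomology by the action of the homotheties. In degree $l$, the cohomology of $\Omega^i_{X'}(-rG)$ is built from that of $\Omega^i_G(l)$, if $l\geq r$, and that of $\Omega^{i-1}_G(l)$, if $l\geq r+1$.

For $l\geq1$ these sheaves have no higher cohomology, by Bott's formula, and the space of polynomial $i$-forms of degree $l$ has dimension $h^0(\Omega^i_G(l))+h^0(\Omega^{i-1}_G(l))$. Hence $q_i(r)=w_i(r)-h^0(\Omega^i_G(r))$, and (1) follows. For $r=0$ the only higher cohomology is that of $\Omega^i_G$, and this gives (2).

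Let us prove (3). Suppose that $\Delta$ has $\beta\geq1$ components at $y$. The restriction of $\Omega^1_{X'}(\log\Delta')$ to $G$ is an extension of $\cO$ by $\cO^{\beta-1}\oplus\cO(-1)^{n-\beta}$, and the restriction of $\cO(-\Delta')$ is $\cO(1-\beta)$. So the restrictions of our sheaf to the infinitesimal neighbourhoods of $G$ are filtered by line bundles on $G$ of degree at least $1-n$. These have no higher cohomology, and the higher direct images vanish by the theorem on formal functions.

The sections of $\Omega^i(\log\Delta)(-\Delta)$ are the regular forms whose pull-back to each component of $\Delta$ is zero. This property passes from $\Delta$ to $\Delta'$, because $G$ is mapped to a point of $\Delta$. Thus the direct image contains $\Omega^i_X(\log\Delta)(-\Delta)$. They are equal, since both agree outside $y$, the first one is torsion free and the second one is locally free.
\end{proof}

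\begin{corollary}\label{cor:additive}
For large $a$, the colength of $H^0(Y,\Omega^i_Y\otimes L_a)$ in $\Omega^i_R$ is $\sum_Pq_i(a_P)$. In particular, $H^0(Y,L_a)$ has colength $\sum_P\binom{a_P+n-1}{n}$ in $R$.
\end{corollary}
\begin{proof}
Let $\chi$ be the sum of this colength and of $\sum_{j\geq1}(-1)^{j-1}h^j(Y,\Omega^i_Y\otimes L_a)$. Contract the divisor of a maximal point $P$. By Lemma \ref{lem:one}(1) there are no higher direct images, and the direct image has colength $q_i(a_P)$ in the corresponding sheaf for the smaller cluster. By induction on the number of points, $\chi=\sum_Pq_i(a_P)$ whenever all the $a_P$ are positive. For large $a$ the higher cohomology vanishes.
\end{proof}

\begin{lemma}\label{lem:middle}
Assume that $n=2p-1$ and that all the $m_P$ are nonzero in the ground field. Then $H^j(Y,\Lambda^p\cA)=0$ for $j>0$, and $H^0(Y,\Lambda^p\cA)=H^0(U,\Lambda^p\cA)$. The same holds for each $Y_P\rightarrow\Spec R_P$.
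\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:one}(2) to the successive blowing-ups. For $1\leq i\leq n-1$, we obtain that $H^0(Y,\Omega_Y^i)=\Omega^i_R$, that the classes $c_1(Z_P)^i$ form a basis of $H^i(Y,\Omega^i_Y)$ and that there is no other cohomology. Note that $1\leq p-1<p\leq n-1$.

If $P\ne Q$, we have $c_1(Z_P)c_1(Z_Q)=0$. Indeed, we can assume that $P\not\geq Q$. Then $\cO(Z_P)$ is trivial in a neighbourhood of $Z_Q$, while $c_1(Z_Q)$ comes from a class with support in $Z_Q$.

The connecting map $H^{p-1}(Y,\Omega_Y^{p-1})\rightarrow H^p(Y,\Omega^p_Y)$ of \eqref{eq:atiyah} is the product with $\pm c_1(L)$. It sends $c_1(Z_P)^{p-1}$ to $\pm m_Pc_1(Z_P)^p$, so it is an isomorphism. This gives the vanishing. Since $H^1(Y,\Omega^p_Y)=0$, the module $H^0(Y,\Lambda^p\cA)$ is an extension of $\Omega^{p-1}_R$ by $\Omega^p_R$, and hence it coincides with $H^0(U,\Lambda^p\cA)$. The proof for $Y_P$ is the same.
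\end{proof}

\end{document}
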